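\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\cdGS}{\operatorname{cd}_{\mathrm{GS}}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\act}{\mathbin{\vartriangleleft}}

\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
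\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Monoidal invariance of cohomological dimension]{Finite resolutions and monoidal invariance of cohomological dimension for compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Hochschild and Gerstenhaber-Schack cohomological dimensions coincide for the Hopf algebra of every compact quantum group of type $\FP_\infty$, with no assumption on the antipode. Thus, whenever the counit has a finite resolution by finitely generated projective modules, it has one of the same length by projective Yetter-Drinfeld modules. It follows that smoothness, the cohomological dimension and the twisted Calabi-Yau property pass from a smooth compact quantum group to every monoidally equivalent Hopf algebra. This answers two questions of Bichon for compact quantum groups of type $\FP_\infty$. Outside the Kac case, averaging over the Haar state does not preserve module maps. We replace it by a sequence of antisymmetrized averages and show that the error tends to zero, by means of a noncommutative form of Hadamard's determinant inequality. The same argument shows that being of type $\FP$ over $\Q$ is a quasi-isometry invariant of groups.
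\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hochschild cohomology of a compact quantum group becomes computable once a finite resolution of its counit is known, but such resolutions are hard to find. Collins, H\"artel and Thom \cite{CHT09} gave one for the free orthogonal quantum group $O_n^+$. Bichon \cite{Bic13} treated the quantum groups of all nondegenerate bilinear forms, and Baraquin, Franz, Gerhold, Kula and Tobolski \cite{BFGKT} treated the free unitary quantum groups $U_K^+$. The last two papers share a decisive step. A resolution is first established for special parameters. It is then checked, by explicit computation, to consist of free \emph{Yetter-Drinfeld} modules, and this allows it to be carried to all other parameters along monoidal equivalences.

It is natural to ask whether the success of this step is a general phenomenon. Write $\cd(A)$ for the cohomological dimension of a Hopf algebra $A$ and $\cdGS(A)$ for its Gerstenhaber-Schack dimension. For cosemisimple $A$, the latter is the least length of a projective Yetter-Drinfeld resolution of the counit, and it depends only on the tensor category of comodules. Bichon \cite{Bic16,Bic22} asked:
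\begin{enumerate}[label=(Q\arabic*)]
\item Do monoidally equivalent Hopf algebras have the same cohomological dimension?
\item Is $\cd(A)=\cdGS(A)$?
\end{enumerate}
Both answers are positive for cosemisimple Hopf algebras with $S^4=\id$ \cite{Bic16,Bic18}, which among compact quantum groups means those of Kac type. The other general results assume finiteness on both sides. Wang, Yu and Zhang \cite{WYZ17} transfer the twisted Calabi-Yau property from $A$ to $B$ if $B$ is known to be smooth. Bichon \cite{Bic22} answers (Q2) for cosemisimple $A$ if $\cdGS(A)$ is known to be finite. Most recently, (Q1) was answered for all Hopf algebras provided that both dimensions are finite, by Ren and Zhu \cite{RZ26} and Bichon \cite{Bic26}. This proviso cannot be dropped in general, since Zhu found monoidally equivalent Hopf algebras of dimensions $1$ and $\infty$; see the introduction of \cite{Bic26}.

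What is left, then, is to decide whether \emph{finiteness itself} is transferred. This is also what matters in practice, as one wants to deduce a finite resolution for $B$ from one for $A$. We prove that it is transferred for compact quantum groups. Their Hopf algebras are called CQG algebras below. A Hopf algebra is \emph{of type $\FP_\infty$} if its counit has a resolution by finitely generated projective modules, and \emph{smooth} if it has a finite such resolution.

\begin{mainresult}\label{thm:A}
Let $A$ be a CQG algebra of type $\FP_\infty$. Then
\[\cdGS(A)=\cd(A).\]
If this number $d$ is finite, the counit has a resolution of length $d$ by finitely generated projective Yetter-Drinfeld modules.
\end{mainresult}

\begin{mainresult}\label{thm:B}
Let $A$ be a CQG algebra and let $B$ be a Hopf algebra monoidally equivalent to $A$.
\begin{enumerate}
\item If $A$ is smooth, then $B$ is smooth and $\cd(B)=\cd(A)$.
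\item If $A$ is twisted Calabi-Yau of dimension $d$, then so is $B$.
\item If $A$ is of type $\FP_\infty$ and $B$ is also a CQG algebra, then $\cd(B)=\cd(A)$, whether finite or not.
\end{enumerate}
\end{mainresult}

In (1) and (2), nothing is assumed about $B$ beyond its tensor category of comodules. For instance, every Hopf algebra with the representation category of $SU_q(N)$, $q>0$, is twisted Calabi-Yau of dimension $N^2-1$ (Example~\ref{ex:SUq}).

Let us describe the proof. If $\cd(A)=d$, the $d$-th syzygy of a Yetter-Drinfeld resolution is projective as a module, and one wants to make a splitting map colinear. In the Kac case it suffices to average over the Haar state. In general this produces an error term. We use $n$ copies of the splitting at once, in the tensor powers of $A$, and antisymmetrize over them. This gives an $n$-th error term which represents the same obstruction as the first and has the form of a determinant divided by $n!$ (Section~\ref{sec:vanishing}). The entries of the determinant do not commute. Nevertheless, the unitarity of corepresentations implies that it obeys Hadamard's bound $C^nn^{n/2}$ (Section~\ref{sec:hadamard}). The error terms therefore tend to zero. They lie in a finite-dimensional space, so the obstruction vanishes. Playing Hadamard's bound against $n!$ is of course the idea behind Fredholm's determinant.

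Our two questions have a classical analogue. Sauer \cite{Sau06}, extending work of Shalom \cite{Sha04} on amenable groups, showed that quasi-isometric groups have the same cohomological dimension provided that both dimensions are finite; see also \cite{Li18}. Our argument removes this proviso for rational coefficients and groups of type $\FP_\infty$ (Section~\ref{sec:groups}).

\begin{mainresult}\label{thm:C}
Let $\Gamma$ be a group of type $\FP_\infty$ over $\Q$ which coarsely embeds into a group $\Gamma'$. Then $\cd_\Q\Gamma\le\cd_\Q\Gamma'$. In particular, being of type $\FP$ over $\Q$ is a quasi-isometry invariant of finitely generated groups.
\end{mainresult}

\begin{remark}
The hypothesis $\FP_\infty$ is used to keep the constant $C$ independent of $n$. It holds for all noetherian and all smooth Hopf algebras, and Corollary~\ref{cor:unions} relaxes it to a local condition. We do not know whether Theorem~\ref{thm:A} holds with no finiteness hypothesis at all.
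\end{remark}

\section{Preliminaries}

\subsection{Notation and basic definitions}

The ground field is $\C$, and modules and comodules are right ones. We write $\Delta(a)=a_{(1)}\otimes a_{(2)}$ for a comultiplication and $x\mapsto x_{(0)}\otimes x_{(1)}$ for a coaction. The counit and antipode are $\e$ and $S$. Throughout, $H$ is a cosemisimple Hopf algebra, so that $S$ is bijective.

The \emph{cohomological dimension} $\cd(H)$ is the projective dimension of the trivial module $\C_\e$. It equals both the global dimension and the Hochschild dimension of $H$. Thus $H$ is smooth if and only if it is of type $\FP_\infty$ and $\cd(H)<\infty$. Twisted Calabi-Yau algebras are smooth by definition; see \cite{WYZ17}. Two Hopf algebras are \emph{monoidally equivalent} if their comodule categories are equivalent as linear tensor categories. Cosemisimplicity is invariant under this relation.

\subsection{Yetter-Drinfeld modules}

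A \emph{Yetter-Drinfeld module} over $H$ is a module and comodule $X$ such that the coaction of $xa$ is
\[x_{(0)}a_{(2)}\otimes S(a_{(1)})x_{(1)}a_{(3)}.\]
These form an abelian tensor category $\YD_H^H$, with the diagonal action and coaction on tensor products and with unit $\C_\e$. From now on, \emph{morphism} means a map that is both $H$-linear and $H$-colinear.

For a comodule $V$, the \emph{free} Yetter-Drinfeld module $V\boxtimes H$ is the module $V\otimes H$ with coaction
\[v\boxtimes a\mapsto (v_{(0)}\boxtimes a_{(2)})\otimes S(a_{(1)})v_{(1)}a_{(3)}.\]
Every colinear map from $V$ to an object of $\YD_H^H$ extends uniquely to a morphism on $V\boxtimes H$. As $H$ is cosemisimple, the projective objects are the direct summands of free ones \cite{Bic16}. An object is \emph{finitely generated} if it is so as a module. It is then a quotient of $V\boxtimes H$ for a finite-dimensional subcomodule $V$.

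For $Y\in\YD_H^H$, the colinear map $v\otimes y\mapsto(v\boxtimes1)\otimes y$ extends to an isomorphism
\begin{equation}\label{eq:kappa}
(V\otimes Y)\boxtimes H\longrightarrow(V\boxtimes H)\otimes Y,\qquad (v\otimes y)\boxtimes a\mapsto(v\boxtimes a_{(1)})\otimes ya_{(2)}.
\end{equation}
Its inverse is $(v\boxtimes a)\otimes y\mapsto(v\otimes yS^{-1}(a_{(2)}))\boxtimes a_{(1)}$. In particular, $P\otimes Y$ is projective whenever $P$ is.

The \emph{Gerstenhaber-Schack dimension} $\cdGS(H)$ is the projective dimension of $\C_\e$ in $\YD_H^H$; see \cite{Bic16} for the comparison with the original definition. We use the following results of Bichon.

\begin{proposition}\label{prop:bichon}
Let $H$ be a cosemisimple Hopf algebra.
\begin{enumerate}
\item \cite{Bic16,Bic22} We have $\cd(H)\le\cdGS(H)$, with equality if $\cdGS(H)$ is finite.
\item \cite[Theorem 4.4]{Bic13} If $H'$ is monoidally equivalent to $H$, there is an equivalence $\YD_H^H\to\YD_{H'}^{H'}$ which preserves $\C_\e$ and sends finitely generated free objects to finitely generated free objects. In particular, $\cdGS(H')=\cdGS(H)$.
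\end{enumerate}
\end{proposition}

By an \emph{algebra in $\YD_H^H$} we mean an object $L$ with a unital associative product whose structure maps are morphisms. We denote the action of $H$ on such an algebra by $\act$, so that $(ff')\act a=(f\act a_{(1)})(f'\act a_{(2)})$. An \emph{$L$-module} is always a right $L$-module in $\YD_H^H$; an example is $X\otimes L$ for any object $X$. The basic algebra is $H_{\mathrm{ad}}$, which is $H$ with coaction $\Delta$ and action $f\act a=S(a_{(1)})fa_{(2)}$.

\begin{lemma}\label{lem:adjoint}
Let $L=H_{\mathrm{ad}}$.
\begin{enumerate}
\item If $N\in\YD_H^H$ is projective as an $H$-module, then $N\otimes L$ is projective in $\YD_H^H$.
\item Every projective object of $\YD_H^H$ is a direct summand of an $L$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
For an $H$-module $M$, let $R(M)=M\otimes H$, with coaction $\id\otimes\Delta$ and action
\[(m\otimes b)a=ma_{(2)}\otimes S(a_{(1)})ba_{(3)}.\]
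This defines a functor from $H$-modules to $\YD_H^H$ which preserves direct sums. For $N\in\YD_H^H$, the map $x\otimes b\mapsto x_{(0)}\otimes x_{(1)}b$ is an isomorphism $N\otimes L\to R(N)$. Moreover, if $H_{\mathrm{reg}}$ is the regular comodule, the morphism
\[H_{\mathrm{reg}}\boxtimes H\to R(H),\qquad b\boxtimes a\mapsto a_{(2)}\otimes S(a_{(1)})ba_{(3)},\]
is bijective, with inverse $a\otimes b\mapsto S^2(a_{(1)})bS^{-1}(a_{(3)})\boxtimes a_{(2)}$. So $R$ sends projective modules to projective objects, which proves (1).

Every comodule is a summand of a direct sum of copies of $H_{\mathrm{reg}}$. Hence every projective object is a summand of a direct sum of copies of $H_{\mathrm{reg}}\boxtimes H\cong R(H)\cong(\C\boxtimes H)\otimes L$. This proves (2).
\end{proof}

\subsection{Compact quantum groups}

We refer to \cite{KS97,NT13} for the following facts. A \emph{CQG algebra} is a Hopf $*$-algebra $A$ spanned by the coefficients of its finite-dimensional unitary corepresentations. These are exactly the algebras $\Pol(\mathbb G)$ of compact quantum groups. Such an $A$ is cosemisimple and has a Haar state $h$, with
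\[(h\otimes\id)\Delta(a)=h(a)1=(\id\otimes h)\Delta(a).\]
It embeds into its reduced C$^*$-algebra $A_r$. The state $h$ extends to $A_r$, and $\Delta$ extends to a $*$-homomorphism $A_r\to A_r\otimes_{\min}A_r$.

Let $u=(u_{ab})$ be a unitary corepresentation. The conjugate $\overline u=(u_{ab}^*)$ is similar to a unitary corepresentation, so $\overline uQu^t=Q$ for some positive invertible scalar matrix $Q$. After a unitary change of basis, $Q$ is diagonal, with entries $Q_a>0$, and then
\begin{equation}\label{eq:unitary}
\sum_bu_{ab}u_{cb}^*=\delta_{ac},\qquad\sum_bQ_b\,u_{ab}^*u_{cb}=\delta_{ac}Q_a.
\end{equation}

\section{A Hadamard inequality for compact quantum groups}\label{sec:hadamard}

\subsection{Hadamard systems}

Let $z_0,\dots,z_n$ be the creation operators on the exterior algebra of $\C^{n+1}$. They are matrices satisfying
\[z_iz_j=-z_jz_i,\qquad z_iz_j^*+z_j^*z_i=\delta_{ij},\qquad\|z_0\cdots z_n\|=1.\]
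For scalars $t_i$ we have $\|\sum t_iz_i\|=(\sum|t_i|^2)^{1/2}$. The product of $n+1$ such sums is a determinant times $z_0\cdots z_n$, and taking norms gives Hadamard's inequality. Condition (H4) below is what is needed to repeat this for noncommuting entries.

\begin{definition}\label{def:system}
A \emph{Hadamard system} over $H$ consists of
\begin{itemize}
\item algebras $\Lambda^n$ in $\YD_H^H$, $n\ge-1$, each given as a unital subalgebra of a C$^*$-algebra, where $\Lambda^{-1}=\C_\e$ and we put $L:=\Lambda^0$;
\item morphisms of unital algebras $\iota_i\colon L\to\Lambda^n$ and $\delta_j\colon\Lambda^{n-1}\to\Lambda^n$ in $\YD_H^H$, for $0\le i,j\le n$;
\item colinear maps $E\colon\Lambda^n\to\Lambda^{n-1}$, for $n\ge0$.
\end{itemize}
With $\delta:=\sum_{j=0}^n(-1)^j\delta_j\colon\Lambda^{n-1}\to\Lambda^n$, we require the following.
\begin{enumerate}[label=(H\arabic*)]
\item $\delta_j\iota_i=\iota_i$ for $i<j$, and $\delta_j\iota_i=\iota_{i+1}$ for $i\ge j$.
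\item $E\delta=\id$ on $\Lambda^{-1}$, and $E\delta+\delta E=\id$ on $\Lambda^n$ for $n\ge0$.
\item The maps $\delta_j$ and $E$ are contractive. For each $a\in H$ there is a constant $C_a$ such that $\|\lambda\act a\|\le C_a\|\lambda\|$ for all $n,m$ and all $\lambda\in\Lambda^n\otimes M_m(\C)$, where $a$ acts on the first factor.
\item For each $f\in L$ there is a constant $C_f'$ such that, for all $n\geq0$,
\[\Bigl\|\sum_{i=0}^n\iota_i(f)\otimes z_i\Bigr\|\le C_f'\sqrt{n+1}.\]
\end{enumerate}
\end{definition}

Note that $E$ is not required to be $H$-linear. Note also that (H4) is a real restriction: for arbitrary contractions $y_i$, the norm of $\sum y_i\otimes z_i$ can be of order $n$, as it is for $y_i=z_i^*$.

\subsection{The system of a CQG algebra}

Let $A$ be a CQG algebra. Put $\Lambda^n=A^{\otimes(n+1)}$, a $*$-subalgebra of the minimal tensor power of $A_r$, and number its legs $0,\dots,n$. Define $*$-homomorphisms $\iota_i\colon A\to\Lambda^n$ by
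\[\iota_i(a)=1^{\otimes i}\otimes a_{(1)}\otimes\dots\otimes a_{(n-i+1)}.\]

\begin{proposition}\label{prop:hadamard}
Let $u$ be a unitary corepresentation satisfying \eqref{eq:unitary}, and put
\[X_{ab}=\sum_{i=0}^n\iota_i(u_{ab})\otimes z_i.\]
Then
\begin{equation}\label{eq:CAR}
\sum_{a,b}\bigl(Q_aX_{ab}X_{ab}^*+Q_bX_{ab}^*X_{ab}\bigr)=(n+1)\tr(Q)\,1.
\end{equation}
In particular, $\|X_{ab}\|^2\le(n+1)\tr(Q)/Q_a$.
\end{proposition}

\begin{proof}
Write $u^i_{ab}=\iota_i(u_{ab})$. Each matrix $u^i$ satisfies \eqref{eq:unitary}. We claim that, for all $i$ and $j$,
\begin{equation}\label{eq:chi}
\sum_{a,b}Q_a\,u^i_{ab}(u^j_{ab})^*=\sum_{a,b}Q_b\,(u^j_{ab})^*u^i_{ab}.
\end{equation}
Taking adjoints exchanges $i$ and $j$, so we may assume $i\le j$. Since $u$ is a corepresentation,
\[u^i_{ab}=\sum_cw_{ac}u^j_{cb},\]
where $w$ is the product of the copies of $u$ in the legs $i,\dots,j-1$, and $w$ is the identity matrix if $i=j$. The entries of $w$ commute with those of $u^j$ and their adjoints, which live in the legs $j,\dots,n$. By the first relation in \eqref{eq:unitary}, the left side of \eqref{eq:chi} is
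\[\sum_{a,c}Q_aw_{ac}\sum_bu^j_{cb}(u^j_{ab})^*=\sum_aQ_aw_{aa}.\]
By the second relation, the right side is
\[\sum_{a,c}w_{ac}\sum_bQ_b(u^j_{ab})^*u^j_{cb}=\sum_aQ_aw_{aa}.\]
This proves the claim.

Let $\chi_{ij}$ be the common value in \eqref{eq:chi}, so that $\chi_{ii}=\tr(Q)1$. The left side of \eqref{eq:CAR} equals
\[\sum_{i,j}\chi_{ij}\otimes(z_iz_j^*+z_j^*z_i)=\sum_i\chi_{ii}\otimes1=(n+1)\tr(Q)\,1.\]
All summands in \eqref{eq:CAR} are positive operators, and the norm bound follows.
\end{proof}

\begin{theorem}\label{thm:system}
Every CQG algebra $A$ has a Hadamard system with $L=A_{\mathrm{ad}}$.
\end{theorem}

\begin{proof}
Let $A$ coact on $\Lambda^n$ by $\Delta$ in the last leg. Then $\Lambda^n$ is a comodule algebra and each $\iota_i$ is colinear. Put
\[\lambda\act a=\iota_0(S(a_{(1)}))\,\lambda\,\iota_0(a_{(2)}).\]
This makes $\Lambda^n$ a module algebra. The Yetter-Drinfeld condition holds because $\iota_0$ is a colinear algebra map. For $n=0$ we obtain $A_{\mathrm{ad}}$.

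Suppose that $\lambda$ lives in the legs $i,\dots,n$. In $\lambda\act a$, the contributions to the first $i$ legs cancel by the antipode axiom, so that
\begin{equation}\label{eq:inner}
\lambda\act a=\iota_i(S(a_{(1)}))\,\lambda\,\iota_i(a_{(2)}).
\end{equation}
In particular, $\iota_i$ is $A$-linear.

Let $\delta_0(\lambda)=1\otimes\lambda$, and for $j\ge1$ let $\delta_j$ apply $\Delta$ to the leg $j-1$. These are colinear algebra maps, and (H1) follows from coassociativity. The map $\delta_0$ is $A$-linear by \eqref{eq:inner}, and the others are $A$-linear because $\delta_j\iota_0=\iota_0$ for $j\ge1$.

Let $E$ apply $h$ to the leg $0$. This map is colinear: for $n=0$ by invariance of $h$, and trivially for $n\geq1$. We have $E\delta_0=\id$ and $E\delta_j=\delta_{j-1}E$ for $j\ge1$, where the case $j=1$ is again the invariance of $h$. This gives (H2).

The maps $\iota_0$ and $\delta_j$ extend to $*$-homomorphisms of the C$^*$-algebras, and $E$ is a slice by a state. Hence (H3) holds, with $C_a=\sum_k\|S(a_k')\|\,\|a_k''\|$ for any fixed expression $\Delta(a)=\sum_ka_k'\otimes a_k''$. Finally, (H4) follows from Proposition~\ref{prop:hadamard}, since the coefficients $u_{ab}$ span $A$.
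\end{proof}

\section{Morphisms into the trivial module}\label{sec:vanishing}

In this section $H$ is a cosemisimple Hopf algebra with a Hadamard system, and $L=\Lambda^0$. Our aim is the following result.

\begin{theorem}\label{thm:vanishing}
Let $N\in\YD_H^H$ be finitely generated and suppose that $N\otimes L$ is projective. Then every morphism $\psi\colon N\to\C_\e$ factors through a projective object.
\end{theorem}

We fix $N$ and $\psi$, and a finite-dimensional subcomodule $W\subset N$ generating $N$. We will construct morphisms $\psi_n\colon N\to\C_\e$ that are congruent to $\psi$ modulo morphisms factoring through projectives, and then show that $\psi_n\to0$ on $W$.

\subsection{The bar complex and its homotopies}

Put $P_{-1}=N$ and $P_n=P_{n-1}\boxtimes H$ for $n\ge0$. To define a morphism on $P_n$, it suffices to give a colinear map on the elements $x\boxtimes1$. Define $d\colon P_n\to P_{n-1}$ by $d=0$ on $P_{-1}$ and
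\[d(x\boxtimes1)=x-(dx)\boxtimes1,\]
where the last term is omitted for $n=0$. This is the bar complex of $N$.

The morphism $d\otimes\id\colon(W\boxtimes H)\otimes L\to N\otimes L$ is surjective, so it has a section. Restricting the section to $N\otimes1$ gives a morphism
\[s\colon N\to(W\boxtimes H)\otimes L\subset P_0\otimes L,\qquad(d\otimes\id)s(x)=x\otimes1.\]
Extend $s$ recursively to morphisms $s\colon P_n\to P_{n+1}\otimes L$ by
\begin{equation}\label{eq:s}
s(x\boxtimes a)=-\sum(y\boxtimes a_{(1)})\otimes(f\act a_{(2)})\qquad\text{if }s(x)=\sum y\otimes f.
\end{equation}
Then
\begin{equation}\label{eq:homotopy}
(d\otimes\id)s(p)+s(dp)=p\otimes1\qquad(p\in P_n,\ n\geq-1).
\end{equation}
Indeed, this holds for $n=-1$. For $p=x\boxtimes1$, the two terms on the left contain $-s(x)$ and $s(x)$, which cancel. What remains is obtained from $(d\otimes\id)s(x)+s(dx)$ by appending $\boxtimes1$ to the first factor, so induction applies.

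From now on we write $d$ for $d\otimes\id$, and $\delta$ for $\id\otimes\delta$. For $0\le i\le n$ define a morphism
\[s_i\colon P_m\otimes\Lambda^n\to P_{m+1}\otimes\Lambda^n,\qquad s_i(p\otimes\lambda)=\sum y\otimes\iota_i(f)\lambda\quad\text{if }s(p)=\sum y\otimes f.\]
It is right $\Lambda^n$-linear, and $ds_i+s_id=\id$ by \eqref{eq:homotopy}. Define morphisms
\[\tau_n\colon P_m\to P_{m+n+1}\otimes\Lambda^n,\qquad\tau_n(p)=\frac1{(n+1)!}\sum_\pi\sgn(\pi)\,s_{\pi(0)}\cdots s_{\pi(n)}(p\otimes1),\]
where $\pi$ runs over the permutations of $\{0,\dots,n\}$. Put $\tau_{-1}=\id$.

\begin{lemma}\label{lem:tau}
For $n\ge0$ we have $d\tau_n+(-1)^n\tau_nd=\delta\tau_{n-1}$.
\end{lemma}

\begin{proof}
Moving $d$ through the product gives
\[d\,s_{\pi(0)}\cdots s_{\pi(n)}+(-1)^ns_{\pi(0)}\cdots s_{\pi(n)}\,d=\sum_{r=0}^n(-1)^rs_{\pi(0)}\cdots\widehat{s_{\pi(r)}}\cdots s_{\pi(n)}.\]
Let $j=\pi(r)$, and let $\pi'$ be the remaining ordering of $\{0,\dots,n\}\setminus\{j\}$. Then $\sgn(\pi)=(-1)^{r+j}\sgn(\pi')$, and each pair $(j,\pi')$ arises from exactly $n+1$ pairs $(\pi,r)$. Since $\delta_j$ is an algebra map, (H1) shows that the sum over $\pi'$ of $\sgn(\pi')$ times the corresponding product, applied to $p\otimes1$, is $n!\,\delta_j\tau_{n-1}(p)$. Summing over $j$ gives the claim.
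\end{proof}

\subsection{The averaged morphisms}

Put $\gamma_{-1}=\psi$. By \eqref{eq:kappa} and the colinearity of $E$, there are unique morphisms $\gamma_n\colon P_n\otimes\Lambda^n\to\C_\e$, $n\ge0$, with
\[\gamma_n\bigl((x\boxtimes1)\otimes\lambda\bigr)=\gamma_{n-1}(x\otimes E\lambda).\]
The formula for the inverse of \eqref{eq:kappa} gives
\begin{equation}\label{eq:gamma}
\gamma_n\bigl((x\boxtimes a)\otimes\lambda\bigr)=\gamma_{n-1}\bigl(x\otimes E(\lambda\act S^{-1}(a))\bigr).
\end{equation}

\begin{lemma}\label{lem:gamma}
For $n\ge0$, $p\in P_n$ and $\lambda\in\Lambda^{n-1}$, we have $\gamma_n(p\otimes\delta\lambda)=\gamma_{n-1}(dp\otimes\lambda)$.
\end{lemma}

\begin{proof}
Both sides are morphisms on $P_n\otimes\Lambda^{n-1}$, so by \eqref{eq:kappa} we may take $p=x\boxtimes1$. For $n=0$, use $E\delta=\id$. For $n\ge1$, (H2) and induction give
\begin{align*}
\gamma_n\bigl((x\boxtimes1)\otimes\delta\lambda\bigr)
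&=\gamma_{n-1}(x\otimes\lambda)-\gamma_{n-1}(x\otimes\delta E\lambda)\\
&=\gamma_{n-1}(x\otimes\lambda)-\gamma_{n-2}(dx\otimes E\lambda)
=\gamma_{n-1}\bigl((x-(dx)\boxtimes1)\otimes\lambda\bigr).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:psi}
For $n\ge0$, the formula
\[\psi_n(x)=\gamma_n\delta\tau_{n-1}(x\boxtimes1)\qquad(x\in N)\]
defines a morphism $N\to\C_\e$, and $\psi-\psi_n$ factors through a projective object.
\end{proposition}

\begin{proof}
Consider the morphisms
\[\alpha_n=\gamma_n\delta\tau_{n-1}\colon P_0\to\C_\e,\qquad\beta_n=\gamma_n\tau_n\colon N\to\C_\e.\]
The second factors through the projective object $P_n\otimes\Lambda^n$. Lemma~\ref{lem:gamma} gives $\alpha_0=\psi d$, and Lemmas~\ref{lem:tau} and~\ref{lem:gamma} give
\[\alpha_n=\gamma_nd\tau_n+(-1)^n\gamma_n\tau_nd=\alpha_{n+1}+(-1)^n\beta_nd.\]
Since $d(x\boxtimes1)=x$ for $x\in N$, it follows that $\psi_n=\psi-\sum_{j<n}(-1)^j\beta_j$.
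\end{proof}

\begin{remark}
For a CQG algebra of Kac type, $h$ is invariant under the adjoint action, and one finds $\psi_1=0$. So the first step of the construction is the usual averaging argument.
\end{remark}

\subsection{The determinant estimate}

\begin{proposition}\label{prop:estimate}
Let $\mathcal W$ be a basis of $W$. There is a constant $C$ such that, for all $w\in\mathcal W$ and $n\ge1$,
\[|\psi_n(w)|\le(n+1)\,C^{5n+1}\,\frac{n^{n/2}}{n!}.\]
\end{proposition}

\begin{proof}
For each $w\in\mathcal W$, fix an expression of $s(w)$ as a finite sum of tensors $(w'\boxtimes a)\otimes f$ with $w'\in\mathcal W$. For each $a$ occurring here, fix an expression of $\Delta(a)$ as a finite sum of tensors $b\otimes b'$. Only finitely many elements $f,b,b'$ are involved. Choose $C\ge1$ larger than the number of terms in each of these sums and than all the numbers
\[|\psi(w)|,\qquad C_f',\qquad C_{b'},\qquad C_{S^{-1}(b)}.\]

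We first expand a product of homotopies, with coefficients in $\Lambda^{n-1}$. Let $s_I$ be a product of $k$ of the maps $s_i$. Since $\Lambda^{n-1}$ is a module algebra and the $\iota_i$ are $H$-linear, \eqref{eq:s} and induction on $k$ give
\[s_I\bigl((x\boxtimes a)\otimes1\bigr)=(-1)^k\sum(y\boxtimes a_{(1)})\otimes(\lambda\act a_{(2)})\qquad\text{if }s_I(x\otimes1)=\sum y\otimes\lambda.\]
Combining this with the $\Lambda^{n-1}$-linearity of $s_I$, we obtain, by induction on the number of factors,
\begin{equation}\label{eq:expansion}
s_{i_n}\cdots s_{i_1}\bigl((w\boxtimes1)\otimes1\bigr)=\pm\sum(w'\boxtimes b_n\boxtimes\dots\boxtimes b_1\boxtimes1)\otimes\lambda(i_n,\dots,i_1),
\end{equation}
where
\[\lambda(i_n,\dots,i_1)=\Bigl(\bigl(\cdots\bigl(((1\act b_n')\,\iota_{i_n}(f_n))\act b_{n-1}'\bigr)\,\iota_{i_{n-1}}(f_{n-1})\cdots\bigr)\act b_1'\Bigr)\,\iota_{i_1}(f_1).\]
The sum in \eqref{eq:expansion} runs over the successive choices of a term in the fixed expressions. It has at most $C^{2n}$ terms. Neither the sign nor the data $w',b_k,b_k',f_k$ depend on $i_1,\dots,i_n$.

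Consequently, $\tau_{n-1}(w\boxtimes1)$ is a sum of at most $C^{2n}$ terms of the form
\[\pm\frac1{n!}\,(w'\boxtimes b_n\boxtimes\dots\boxtimes b_1\boxtimes1)\otimes D,\qquad D=\sum_\pi\sgn(\pi)\,\lambda\bigl(\pi(0),\dots,\pi(n-1)\bigr).\]
To estimate $D$, put $X(f)=\sum_{i=0}^{n-1}\iota_i(f)\otimes z_i$ and define
\[Y_{n+1}=1,\qquad Y_k=(Y_{k+1}\act b_k')\,X(f_k)\quad(k=n,\dots,1).\]
Because the $z_i$ anticommute,
\[Y_1=\sum_{i_1,\dots,i_n}\lambda(i_n,\dots,i_1)\otimes z_{i_n}\cdots z_{i_1}=D\otimes z_0\cdots z_{n-1}.\]
By (H3) and (H4), $\|Y_k\|\le C^2\sqrt n\,\|Y_{k+1}\|$. Hence $\|D\|\le C^{2n}n^{n/2}$.

Finally, $\|\delta D\|\le(n+1)\|D\|$ by (H3). Repeated use of \eqref{eq:gamma} and (H3) gives, for every $\mu\in\Lambda^n$,
\[\bigl|\gamma_n\bigl((w'\boxtimes b_n\boxtimes\dots\boxtimes b_1\boxtimes1)\otimes\mu\bigr)\bigr|\le C^{n+1}\|\mu\|.\]
Multiplying these bounds proves the proposition.
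\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Restriction to $W$ embeds the space of morphisms $N\to\C_\e$ into the finite-dimensional space $W^*$. The morphisms that factor through a projective form a linear subspace, which is therefore closed. It contains every $\psi-\psi_n$ by Proposition~\ref{prop:psi}. Since $n!\ge(n/e)^n$, Proposition~\ref{prop:estimate} shows that $\psi_n\to0$ in $W^*$. So the subspace contains $\psi$.
\end{proof}

\section{Finite Yetter-Drinfeld resolutions}\label{sec:resolutions}

\subsection{Descent of projectivity}

Theorem~\ref{thm:vanishing} only concerns morphisms into $\C_\e$. To apply it to a syzygy, we shift the syzygy back to degree zero. This is the approximation technique of Auslander and Buchweitz \cite{AB89}. For group algebras, modules of the kind considered here go back to Benson's cofibrant modules \cite{Ben97}.

\begin{lemma}\label{lem:cosyzygy}
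Let $L$ be an algebra in $\YD_H^H$, and let $N$ be a finitely generated object such that $N\otimes L$ is projective. There is an exact sequence
\[0\to N\to F\to N'\to0\]
in which $F$ is finitely generated and free, and $N'\otimes L$ is projective. Moreover, every morphism from $N$ to a direct summand of an $L$-module extends to $F$.
\end{lemma}

\begin{proof}
Let $\eta\colon N\to N\otimes L$ be the injective morphism $x\mapsto x\otimes1$. Realize $N\otimes L$ as a direct summand of a free object $V\boxtimes H$. The image of $N$ lies in $F=V_0\boxtimes H$ for some finite-dimensional subcomodule $V_0\subset V$. We obtain morphisms $j\colon N\to F$ and $\rho\colon F\to N\otimes L$ with $\rho j=\eta$. In particular, $j$ is injective. Put $N'=F/j(N)$.

The morphism $F\otimes L\to N\otimes L$, $y\otimes f\mapsto\rho(y)f$, is a retraction of $j\otimes\id$. So $N'\otimes L$ is a direct summand of the projective object $F\otimes L$.

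If $\varphi$ is a morphism from $N$ to an $L$-module, then $\rho$ followed by $x\otimes f\mapsto\varphi(x)f$ extends $\varphi$ to $F$. The extension property passes to direct summands of the target.
\end{proof}

\begin{theorem}\label{thm:descent}
Let $H$ be a cosemisimple Hopf algebra with a Hadamard system, and let
\[0\to K\to T_{d-1}\to\dots\to T_0\to\C_\e\to0\]
be exact in $\YD_H^H$. Suppose that each $T_j$ is projective and a direct summand of an $L$-module, that $K$ is finitely generated, and that $K\otimes L$ is projective. Then $K$ is projective.
\end{theorem}

\begin{proof}
Break the sequence into short exact sequences
\[0\to K_{j+1}\to T_j\to K_j\to0\qquad(0\le j<d),\]
with $K_0=\C_\e$ and $K_d=K$. Starting from $N_d=K$, Lemma~\ref{lem:cosyzygy} yields successively exact sequences
\[0\to N_{j+1}\to F_j\to N_j\to0\qquad(j=d-1,\dots,0),\]
where every $N_j$ is finitely generated and every $N_j\otimes L$ is projective.

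Put $\varphi_d=\id_K$. Given $\varphi_{j+1}\colon N_{j+1}\to K_{j+1}\subset T_j$, extend it to a morphism $\Phi_j\colon F_j\to T_j$, and let $\varphi_j\colon N_j\to K_j$ be the induced morphism. By Theorem~\ref{thm:vanishing}, $\varphi_0\colon N_0\to\C_\e$ factors through a projective.

Suppose that $\varphi_j$ factors through a projective, where $j<d$. Then it lifts to a morphism $N_j\to T_j$. Subtract from $\Phi_j$ the composite of this lift with $F_j\to N_j$. The difference takes values in $K_{j+1}$ and restricts to $\varphi_{j+1}$ on $N_{j+1}$. So $\varphi_{j+1}$ factors through $F_j$. By induction, $\id_K$ factors through a projective, and hence $K$ is projective.
\end{proof}

\subsection{Proofs of the main results on quantum groups}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We first note that $\C_\e$ has a resolution $T_*$ by finitely generated free Yetter-Drinfeld modules. Indeed, suppose that it has been constructed up to some degree. The terms are finitely generated free $A$-modules, and $A$ is of type $\FP_\infty$, so the next kernel is finitely generated by Schanuel's lemma. It is therefore a quotient of a finitely generated free Yetter-Drinfeld module.

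If $\cd(A)=\infty$, there is nothing more to prove, by Proposition~\ref{prop:bichon}(1). Otherwise put $d=\cd(A)$ and let $K$ be the $d$-th syzygy of $T_*$. It is finitely generated and projective as an $A$-module. Take the Hadamard system of Theorem~\ref{thm:system}, for which $L=A_{\mathrm{ad}}$. By Lemma~\ref{lem:adjoint}, the hypotheses of Theorem~\ref{thm:descent} hold. So $K$ is projective in $\YD_A^A$, and
\begin{equation}\label{eq:final}
0\to K\to T_{d-1}\to\dots\to T_0\to\C_\e\to0
\end{equation}
is the required resolution. In particular $\cdGS(A)\le d$, and the reverse inequality is Proposition~\ref{prop:bichon}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The Hopf algebra $B$ is cosemisimple.

(1) Every term of \eqref{eq:final} is a direct summand of a finitely generated free Yetter-Drinfeld module. By Proposition~\ref{prop:bichon}(2), the counit of $B$ has a resolution of the same kind, so $B$ is smooth. Moreover, $\cdGS(B)=\cdGS(A)=\cd(A)$ is finite, and hence equals $\cd(B)$ by Proposition~\ref{prop:bichon}(1).

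(2) Wang, Yu and Zhang \cite{WYZ17} prove that a smooth Hopf algebra which is monoidally equivalent to a twisted Calabi-Yau Hopf algebra of dimension $d$ is itself twisted Calabi-Yau of dimension $d$. By (1), this applies to $B$.

(3) Transporting the resolution $T_*$ shows that $B$ is of type $\FP_\infty$. Theorem~\ref{thm:A}, applied to both algebras, gives $\cd(B)=\cdGS(B)=\cdGS(A)=\cd(A)$.
\end{proof}

The finiteness hypothesis is only needed locally.

\begin{corollary}\label{cor:unions}
Let $A$ be a CQG algebra which is the union of an increasing sequence of Hopf $*$-subalgebras $A_k$ of type $\FP_\infty$. Then $\cdGS(A)=\cd(A)$.
\end{corollary}

\begin{proof}
We may assume that $d=\cd(A)$ is finite. Then $\cd(A_k)\le d$ by \cite{Bic16}, so $\cdGS(A_k)\le d$ by Theorem~\ref{thm:A}. The induction functor $-\otimes_{A_k}A$ on Yetter-Drinfeld modules is exact, since $A$ is flat over $A_k$ \cite{Chi14}, and it sends $V\boxtimes A_k$ to $V\boxtimes A$ \cite[Section 2]{BFGKT}. So $M_k=\C_\e\otimes_{A_k}A$ has projective dimension at most $d$ in $\YD_A^A$.

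The direct limit of the $M_k$ is $\C_\e$, which gives an exact sequence
\[0\to\bigoplus_kM_k\to\bigoplus_kM_k\to\C_\e\to0.\]
Hence $\cdGS(A)\le d+1$, and Proposition~\ref{prop:bichon}(1) applies.
\end{proof}

\begin{example}[Deformations of type $A$]\label{ex:SUq}
Let $q>0$ and $N\ge2$. The CQG algebra $\Pol(SU_q(N))$ is noetherian of global dimension $N^2-1$ \cite{LS93}, and it is twisted Calabi-Yau \cite{BZ08}. By Theorem~\ref{thm:A}, its Gerstenhaber-Schack cohomology vanishes above degree $N^2-1$ for all coefficients. By Theorem~\ref{thm:B}, every Hopf algebra with the same tensor category of comodules is twisted Calabi-Yau of dimension $N^2-1$.

The same holds for $U_q(N)$, with dimension $N^2$. This covers the Hopf algebras of all even Hecke symmetries of rank $N$ with positive Hecke parameter, which are monoidally equivalent to some $\Pol(U_q(N))$ by \cite{Hai00}. For $SU_q(2)$, the conclusion was obtained in \cite{Bic13} from an explicit resolution. Here no resolution has to be written down.
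\end{example}

\section{Rational cohomological dimension of groups}\label{sec:groups}

Let $\Gamma$ be a group. We regard $\C\Gamma$-modules as Yetter-Drinfeld modules over $H=\C\Gamma$ with trivial coaction. Such an object is projective in $\YD_H^H$ if and only if it is a projective module. Let $L=L_\Gamma$ be the algebra of functions $\Gamma\to\C$ with finite image, with action $(f\act a)(g)=f(ga^{-1})$ for $a\in\Gamma$.

\begin{lemma}\label{lem:groupsystem}
The algebra $L$ is the degree zero part of a Hadamard system over $\C\Gamma$.
\end{lemma}

\begin{proof}
View $\Lambda^n=L^{\otimes(n+1)}$ as an algebra of functions of $(g_0,\dots,g_n)\in\Gamma^{n+1}$, with the supremum norm. Let $\iota_i(f)$ be the function $f(g_i)$, let $\delta_j$ omit the $j$-th variable, and let $E$ evaluate the first variable at the identity. Then (H1)--(H3) are immediate. Condition (H4) holds with $C_f'=\|f\|_\infty$, because $\|\sum_if(g_i)z_i\|=(\sum_i|f(g_i)|^2)^{1/2}$.
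\end{proof}

Let $R_\Gamma$ be the algebra of $\Gamma\times\Gamma$ matrices $m$ which have finitely many distinct entries and for which $\{g^{-1}g':m(g,g')\ne0\}$ is finite. It is the crossed product of $L$ by $\Gamma$, and it is free as a $\C\Gamma$-module. For a $\C\Gamma$-module $M$ we have $M\otimes_{\C\Gamma}R_\Gamma\cong M\otimes L$. In particular, $L$ is a right $R_\Gamma$-module, namely that of row vectors.

A map $\phi\colon\Gamma\to\Gamma'$ is a \emph{coarse embedding} if, on any set of pairs $(g,g')$, the element $g^{-1}g'$ takes finitely many values exactly when $\phi(g)^{-1}\phi(g')$ does. The next lemma is a version of the transfer arguments in \cite{Sau06,Li18}.

\begin{lemma}\label{lem:transfer}
If a countable group $\Gamma$ coarsely embeds into $\Gamma'$, then the projective dimension of $L_\Gamma$ over $R_\Gamma$ is at most $\cd_\C\Gamma'$.
\end{lemma}

\begin{proof}
Replacing $\Gamma'$ by a subgroup, we may assume that it is countable. The fibres of the embedding have bounded size. After multiplying $\Gamma'$ by a finite cyclic group, which does not change $\cd_\C\Gamma'$, we may thus assume that the embedding is injective. Let $Y\subset\Gamma'$ be its image and let $e\in R_{\Gamma'}$ be the characteristic function of $Y$. Then
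\[R_\Gamma=eR_{\Gamma'}e,\qquad L_\Gamma=L_{\Gamma'}e.\]

Enumerate $\Gamma'=\{t_1,t_2,\dots\}$ and put $Y_k=Yt_k\setminus\bigcup_{j<k}Yt_j$. The nonzero rows of a matrix in $R_{\Gamma'}e$ lie in finitely many of the $Y_k$. Hence, as right $R_\Gamma$-modules,
\[R_{\Gamma'}e=\bigoplus_k1_{Y_k}R_{\Gamma'}e\cong\bigoplus_k1_{Y_kt_k^{-1}}R_\Gamma,\]
and this module is projective. So the exact functor $M\mapsto(M\otimes L_{\Gamma'})e$ sends projective $\C\Gamma'$-modules to projective $R_\Gamma$-modules. It sends $\C$ to $L_\Gamma$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Cohomological dimension is the same over $\Q$ and over $\C$. Suppose that $d=\cd_\Q\Gamma'$ is finite. The group $\Gamma$ is finitely generated, and there is an exact sequence of $\C\Gamma$-modules
\[0\to K\to T_{d-1}\to\dots\to T_0\to\C\to0\]
with $K$ finitely generated and each $T_j$ finitely generated and free. Tensoring with $L$ gives the beginning of a projective resolution of $L$ over $R_\Gamma$. By Lemma~\ref{lem:transfer}, $K\otimes L$ is projective over $R_\Gamma$, and hence over $\C\Gamma$.

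Each $T_j$ is an $L$-module, because $\C\Gamma$ is the space of finitely supported functions, on which $L$ acts by multiplication. By Lemma~\ref{lem:groupsystem} and Theorem~\ref{thm:descent}, $K$ is projective. Thus $\cd_\Q\Gamma\le d$.

A group is of type $\FP$ over $\Q$ if and only if it is of type $\FP_\infty$ over $\Q$ and has finite $\cd_\Q$. The property $\FP_\infty$ over any ring is a quasi-isometry invariant \cite{Alo94,Li18}. Together with the inequality just proved, this gives the last assertion.
\end{proof}

\begin{thebibliography}{BFGKT}

\bibitem[AB89]{AB89} M. Auslander and R.-O. Buchweitz, \emph{The homological theory of maximal Cohen-Macaulay approximations}, M\'em. Soc. Math. France 38 (1989), 5--37.

\bibitem[Alo94]{Alo94} J. M. Alonso, \emph{Finiteness conditions on groups and quasi-isometries}, J. Pure Appl. Algebra 95 (1994), 121--129.

\bibitem[Ben97]{Ben97} D. J. Benson, \emph{Complexity and varieties for infinite groups, I}, J. Algebra 193 (1997), 260--287.

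\bibitem[BFGKT]{BFGKT} I. Baraquin, U. Franz, M. Gerhold, A. Kula and M. Tobolski, \emph{Free resolutions for free unitary quantum groups and universal cosovereign Hopf algebras}, arXiv:2309.07767.

\bibitem[Bic13]{Bic13} J. Bichon, \emph{Hochschild homology of Hopf algebras and free Yetter-Drinfeld resolutions of the counit}, Compos. Math. 149 (2013), 658--678.

\bibitem[Bic16]{Bic16} J. Bichon, \emph{Gerstenhaber-Schack and Hochschild cohomologies of Hopf algebras}, Doc. Math. 21 (2016), 955--986.

\bibitem[Bic18]{Bic18} J. Bichon, \emph{Cohomological dimensions of universal cosovereign Hopf algebras}, Publ. Mat. 62 (2018), 301--330.

\bibitem[Bic22]{Bic22} J. Bichon, \emph{On the monoidal invariance of the cohomological dimension of Hopf algebras}, C. R. Math. Acad. Sci. Paris 360 (2022), 561--582.

\bibitem[Bic26]{Bic26} J. Bichon, \emph{Monoidal invariance of the cohomological dimension of Hopf algebras: the finite case}, arXiv:2602.12731.

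\bibitem[BZ08]{BZ08} K. A. Brown and J. J. Zhang, \emph{Dualising complexes and twisted Hochschild (co)homology for Noetherian Hopf algebras}, J. Algebra 320 (2008), 1814--1850.

\bibitem[Chi14]{Chi14} A. Chirvasitu, \emph{Cosemisimple Hopf algebras are faithfully flat over Hopf subalgebras}, Algebra Number Theory 8 (2014), 1179--1199.

\bibitem[CHT09]{CHT09} B. Collins, J. H\"artel and A. Thom, \emph{Homology of free quantum groups}, C. R. Math. Acad. Sci. Paris 347 (2009), 271--276.

\bibitem[Hai00]{Hai00} Ph\`ung H\^o Hai, \emph{On matrix quantum groups of type $A_n$}, Internat. J. Math. 11 (2000), 1115--1146.

\bibitem[KS97]{KS97} A. Klimyk and K. Schm\"udgen, \emph{Quantum groups and their representations}, Springer, 1997.

\bibitem[Li18]{Li18} X. Li, \emph{Dynamic characterizations of quasi-isometry and applications to cohomology}, Algebr. Geom. Topol. 18 (2018), 3477--3535.

\bibitem[LS93]{LS93} T. Levasseur and J. T. Stafford, \emph{The quantum coordinate ring of the special linear group}, J. Pure Appl. Algebra 86 (1993), 181--186.

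\bibitem[NT13]{NT13} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France, 2013.

\bibitem[RZ26]{RZ26} W. Ren and R. Zhu, \emph{Gorenstein homological invariants and monoidal model categories of Hopf algebras}, arXiv:2601.20249.

\bibitem[Sau06]{Sau06} R. Sauer, \emph{Homological invariants and quasi-isometry}, Geom. Funct. Anal. 16 (2006), 476--515.

\bibitem[Sha04]{Sha04} Y. Shalom, \emph{Harmonic analysis, cohomology, and the large-scale geometry of amenable groups}, Acta Math. 192 (2004), 119--185.

\bibitem[WYZ17]{WYZ17} X. Wang, X. Yu and Y. Zhang, \emph{Calabi-Yau property under monoidal Morita-Takeuchi equivalence}, Pacific J. Math. 290 (2017), 481--510.

\end{thebibliography}

\end{document}
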